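# The price of unknown Gaussian dependence for false discovery rate control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test the means of a Gaussian vector with arbitrary, unknown covariance. We show that FDR control at level $\alpha$ is possible while keeping every discovery of the Benjamini–Hochberg (BH) procedure at a level of order $\alpha/\sqrt{\log(1/\alpha)}$, and that no procedure attains a larger order. The best previous dimension-free level was of order $\alpha/\log(1/\alpha)$. Our procedure is a randomized convexification of BH. Its worst-case FDR has exactly the asymptotics that Lei conjectured for BH. In contrast, the worst-case FDR of BH at level $q$ has order $q\log(1/q)$ as soon as the variances may range over $[1-\varepsilon,1]$, for any $\varepsilon>0$.

## 1. Problem and results

Let $X\sim N(\theta,\Sigma)$ in $\mathbb R^n$. Write $\mathcal G_\varepsilon$ for the class of all such models, over all $n$, with $1-\varepsilon\le\Sigma_{jj}\le1$. Thus $\mathcal G_0$ is the usual class of correlated $z$-tests. We treat two cases together.

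- One-sided ($b=1$): the nulls are $\theta_j\le0$ and the scores are $x_j=X_j$.
- Two-sided ($b=2$): the nulls are $\theta_j=0$ and the scores are $x_j=|X_j|$.

A *procedure* chooses a rejection set from $X$ and independent randomness, without knowing $\Sigma$. The FDP is the fraction of rejections that are true nulls, with $0/0=0$, and $\mathrm{FDR}=\mathbb E\,\mathrm{FDP}$. Put
$$Q(s)=b\bar\Phi(s),\qquad N(s)=\tfrac1n\#\{j:x_j\ge s\},\qquad L=\log(1/q).$$
For $q<1/2$, the procedure $\mathrm{BH}_q$ [1] rejects the scores at or above $\inf\{s\ge0:N(s)\ge Q(s)/q\}$.

### Previous results

Benjamini and Yekutieli [2] control the FDR under any dependence by dividing the level by about $\log n$. Dobriban [5] showed that BH can exceed its level for two-sided Gaussian tests.

Lei [7] proved that the worst-case FDR of $\mathrm{BH}_q$ over $\mathcal G_0$ is at least
$$(1+o(1))\,\frac{q\sqrt L}{b\sqrt\pi}\qquad(q\downarrow0).$$
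He proved a matching upper bound for one-factor models and conjectured it for all of $\mathcal G_0$.

Shang and Guo [8] gave dimension-free bounds under correlation decay. Wei [10], answering a question of Su [9], proved the upper bound $O(qL)$ for every covariance. Wei also obtained Lei's constant for a fixed or slowly growing number of factors. For general covariances, the gap between $q\sqrt L$ and $qL$ remained. To our knowledge, no procedure with power comparable to BH was known to beat $qL$, and Lei's lower bound concerned BH alone.

### The procedure

Throughout, $q$ is smaller than a universal constant, and $C,c$ are positive universal constants. Let
$$\omega=L^{-1/10},\qquad u_0=2\sqrt{\log L},\qquad \chi=\frac{\omega^2}{4u_0},\qquad \Lambda=\frac{e^\omega}q.$$
Draw an independent $U\sim N(0,1)$, let $\bar U$ be $U$ clipped to $[-u_0,u_0]$, and set
$$\lambda=\frac{1+\omega+\omega^2/4+\chi\bar U}{q}\in\Big[\frac{1+\omega}q,\ \Lambda\Big].$$
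Define
$$H(s)=\frac1n\sum_j(x_j-s)_+=\int_s^\infty N,\qquad G(s)=\int_s^\infty Q.$$
Let $V$ be the maximum of $H-\Lambda G$ on $[0,\infty]$, and let $W$ be the smallest maximizer. **Convexified BH**, written $\mathrm{CBH}_q$, rejects the scores at or above
$$T=\inf\{s\ge0:H(s)-V\ge\lambda G(s)\},\qquad\inf\emptyset=\infty.$$

### New results

**Theorem 1.** For every data vector, the rejection sets satisfy
$$\mathrm{BH}_{qe^{-1-\omega}}\subseteq\mathrm{CBH}_q\subseteq\mathrm{BH}_q.$$
For every model in $\mathcal G_1$,
$$\mathrm{FDR}(\mathrm{CBH}_q)\le\frac{q\sqrt L}{b\sqrt\pi}+Cq\,L^{1/4}\log L.$$

**Theorem 2.** Every procedure that always makes at least as many rejections as $\mathrm{BH}_q$ satisfies
$$\sup_{\mathcal G_0}\mathrm{FDR}\ge\frac q{b\sqrt\pi}\Big(\sqrt L-\frac1{\sqrt L}\Big).$$
Moreover, $\sup_{\mathcal G_0}\mathrm{FDR}(\mathrm{CBH}_q)\sim q\sqrt L/(b\sqrt\pi)$ as $q\downarrow0$.

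Let $q^*(\alpha)$ be the supremum of the levels $q$ for which some procedure always makes at least as many rejections as $\mathrm{BH}_q$ and has FDR at most $\alpha$ throughout $\mathcal G_\varepsilon$. Inverting the two bounds determines its order.

**Corollary.** For every $\varepsilon\in[0,1]$, as $\alpha\downarrow0$,
$$\frac{b\sqrt\pi}{e}-o(1)\ \le\ \frac{q^*(\alpha)\sqrt{\log(1/\alpha)}}{\alpha}\ \le\ b\sqrt\pi+o(1).$$

**Theorem 3.** For every $\varepsilon\in(0,1]$ there is $c_\varepsilon>0$ such that, for all sufficiently small $q$,
$$c_\varepsilon\,qL\le\sup_{\mathcal G_\varepsilon}\mathrm{FDR}(\mathrm{BH}_q)\le CqL.$$
The lower bound holds with all true nulls exactly $N(0,1)$.

The upper bound in Theorem 3 is Wei's. The lower bound shows that, when $\varepsilon>0$, no recalibration of BH achieves the optimal order.

We do not settle Lei's conjecture for unmodified BH at $\varepsilon=0$. Theorem 3 shows that any proof of it must use that the non-null variances are exactly one. We also leave a factor $e$ in the Corollary, and our remainder terms are not tuned for practical levels.

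### Method

Our argument resembles the approach of Ke, Liu and Ma [6] to the power of knockoffs. They compare a method with a fixed-threshold prototype, and read the price of a data-driven threshold from the geometry of the rejection region under a few mean shifts. In their low-dimensional calculations, the first contact of an ellipsoid with the region determines the answer.

We study the error rate in unbounded dimension. A fixed threshold inflates no null tail. The price of the random threshold $T$ is the rate at which the region $\{T>z\}$ gains Gaussian mass as a null statistic is shifted outward. We design this region to be almost convex (Lemma 2). Lemma 4 then shows that the rate is at most that of one half-space, determined by the region's barycenter.

The convexity of integrated exceedance counts was exploited by Wei [10]. The maximizer $W$ is a continuous analogue of the SLOPE cutoff [3].

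## 2. Preliminaries

Write $X_j=\theta_j+\sigma_jZ_j$ with $\sigma_j\in[0,1]$ and $Z_j=\langle v_j,g\rangle$, where $|v_j|=1$ and $g\sim N(0,I_n)$. Let $\gamma$ denote standard Gaussian measure in any dimension. We use four known facts.

**(F1) Gaussian tails.** The functions $Q$ and $G$ are log-concave, and $s\le\phi(s)/\bar\Phi(s)\le s+1$ for $s\ge0$. Consequently
$$G(s)\asymp \frac{Q(s)}{1+s},\qquad\int_s^\infty\sqrt Q\le \frac{C\sqrt{Q(s)}}{1+s}.$$
The map $y\mapsto\bar\Phi^{-1}(e^{-y})$ is concave. By Jensen's inequality, $G(s)\le(t-s)Q(s)$ whenever $Q(s)=eQ(t)$.

**(F2) The Ehrhard–Borell inequality [4].** If $(1-\delta)B_0+\delta B_1\subseteq B$ for measurable sets of positive measure and $\delta\in(0,1)$, then
$$\Phi^{-1}(\gamma(B))\ge(1-\delta)\Phi^{-1}(\gamma(B_0))+\delta\,\Phi^{-1}(\gamma(B_1)).$$

**(F3) Gaussian isoperimetry (Borell; Sudakov–Tsirelson).** The $s$-neighbourhood of $B$ has measure at least $\Phi(\Phi^{-1}(\gamma(B))+s)$. The function $I=\phi\circ\Phi^{-1}$ is concave and symmetric about $1/2$. It satisfies
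$$\Big|\int_Bx\,d\gamma\Big|\le I(\gamma(B)),\qquad |I(p)-I(p')|\le I(|p-p'|),$$
and $cp(1-p)\le I(p)\le Cp\sqrt{\log(e/p)}$.

**(F4) Wei's maximal inequality [10, Theorem 2.1].** The convex function of $g$
$$A=\sup_{0<t\le1}\frac1{nt}\sum_j\Big(\log\frac t{2\bar\Phi(|Z_j|)}\Big)_+$$
satisfies $\mathbb P(A\ge a)\le1/a$ for all $a>0$. Taking $t=2e\bar\Phi(s)$ gives
$$\tfrac1n\#\{j:|Z_j|\ge s\}\le2eA\,\bar\Phi(s)\qquad(s\ge1).\tag{1}$$

**Lemma 1.**

(a) $T\le W$.

(b) $N(t)<e\Lambda Q(t)$ for $0\le t<W$.

(c) If $T<\infty$, then $N(T)\ge Q(T)/q$.

*Proof.* (a) If $W<\infty$, then $H(W)-V=\Lambda G(W)\ge\lambda G(W)$.

(b) If $eQ(t)>Q(0)$, then $e\Lambda Q(t)>1$. Otherwise choose $s\ge0$ with $Q(s)=eQ(t)$. Since $s<t<W$, we have $H(s)-\Lambda G(s)<V\le H(t)$. Hence
$$(t-s)N(t)\le H(s)-H(t)<\Lambda G(s)\le(t-s)e\Lambda Q(t).$$

(c) Let $w=T+\omega G(T)/Q(T)$. Log-concavity gives $G(w)\le e^{-\omega}G(T)$. Therefore
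$$(w-T)N(T)\ge H(T)-H(w)\ge\lambda G(T)-\Lambda G(w)\ge\omega G(T)/q.\qquad\square$$

Lemma 1 proves the inclusions in Theorem 1. It also gives $T\ge z_0:=\bar\Phi^{-1}(q)$, where $\sqrt L\le z_0\le\sqrt{2L}$.

Let $\mu$ be the empirical distribution of the $v_j$ if $b=1$, and of the $\pm v_j$ if $b=2$. Put
$$S(s)=\frac{\mu\{v:\langle v,g\rangle\ge s\}}{\bar\Phi(s)}.$$
Then $\mathbb ES(s)=1$ for fixed $s$. By Lemma 1(c) and (1), on $\{T<\infty\}$,
$$\mathrm{FDP}\le qS(T)\le2eqA.\tag{2}$$
The same holds for the threshold of $\mathrm{BH}_q$. Since $\mathbb E\min(1,2eqA)\le CqL$, this gives the upper bound in Theorem 3.

Splitting $[s,s']$ into intervals on which $\bar\Phi$ changes by a factor at most $e$, we also get
$$\mathbb E[\mathrm{FDP};\,s\le T\le s']\le eq\Big(1+\log\frac{\bar\Phi(s)}{\bar\Phi(s')}\Big).\tag{3}$$

## 3. Geometry of the region $\{T>z\}$

We work in $\mathbb R^{n+1}$, with the standard Gaussian point $\xi=(g,U)$. Define
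$$\Omega=\{A\le1/q,\ |U|\le u_0\},\qquad K(z)=\Omega\cap\{T>z\},\qquad\widehat K(z)=\operatorname{conv}K(z).$$
The set $\Omega$ is convex and $\lambda$ is affine on it. We have $K(z)=\Omega\cap\{m_z<0\}$, where
$$m_z=q\max_{0\le s\le z}\frac{H(s)-V}{G(s)}-q\lambda.$$
On $\Omega$, for fixed $g$, the function $m_z$ is affine in $U$ with slope $-\chi$.

**Lemma 2 (near-convexity).** Let $z_0\le z\le r$, $\xi\in K(z)$, $\xi^\circ\in\widehat K(r)$ and $\delta\in[0,1]$. Put $\xi'=(1-\delta)\xi+\delta\xi^\circ$. For a universal constant $C_0$,
$$m_z(\xi')\le(1-\delta)m_z(\xi)+C_0\delta\,\mathbf 1\{W(\xi)<r\}+C_0(1+\delta r^2)\sqrt{Q(r)/Q(z)}.$$

*Proof.* Fix $s\in[0,z]$. Let $J=\{j:\theta_j\le2r\}$ if $b=1$, and $J=\{j:|\theta_j|\le2r\}$ if $b=2$.

First consider any point of $K(r)$. There $W>r$, so $N(r)\le CQ(r)/q$. Each $j\notin J$ has $x_j\ge r$ or $|Z_j|\ge r$. By (1),
$$|J^c|/n\le CQ(r)/q.\tag{4}$$
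For $j\in J$ we have $(x_j-r)_+\le2r\mathbf 1\{x_j\ge r\}+(|Z_j|-r)_+$. Also $H(s)-H(r)\le H(s)-V<\lambda G(s)$. Using (1) again,
$$\frac1n\sum_{j\in J}(x_j-s)_+\le\lambda G(s)+CrQ(r)/q.\tag{5}$$
This is a convex constraint on $\Omega$, so it holds on $\widehat K(r)$, and in particular at $\xi^\circ$.

From now on, plain, circled and primed quantities are evaluated at $\xi$, $\xi^\circ$ and $\xi'$. Let $w=\min(W,r)\ge z$ and $f(x)=\min\{(x-s)_+,w-s\}$. The definition of $V$ gives
$$H'(s)-V'\le\frac1n\sum_jf(x_j')+\Lambda G(w),$$
$$H(s)-V\ge\frac1n\sum_jf(x_j)+\Lambda G(w)-\Lambda G(r).$$
Since $x_j'\le(1-\delta)x_j+\delta x_j^\circ$, considering $x_j\le w$ and $x_j>w$ separately gives
$$f(x_j')\le(1-\delta)f(x_j)+\delta(x_j^\circ-s)_++\delta(w-s)\mathbf 1\{x_j>w\}.$$
Use this and (5) for $j\in J$. Use $f\le r-s$ and (4) for $j\notin J$. By Lemma 1(b) and left-continuity, $N(w)\le e\Lambda Q(w)$. Writing $D(t)=G(t)+(t-s)Q(t)$, we obtain
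$$H'(s)-V'\le(1-\delta)(H(s)-V)+\delta\lambda^\circ G(s)+\frac Cq\big[\delta D(w)+(1+\delta r^2)D(r)\big].$$
For $t\ge s$, (F1) gives
$$D(t)=\int_s^\infty\min\{Q(y),Q(t)\}\,dy\le CG(s)\sqrt{Q(t)/Q(s)}.$$
Multiply the preceding inequality by $q/G(s)$, subtract $q\lambda'$, and maximize over $s$, noting that $w=r$ unless $W<r$. $\square$

Fix a unit vector $v\in\mathbb R^n$ and put $Y=\langle v,g\rangle$. For $B\subseteq\mathbb R^{n+1}$, let $p_B(t)=\mathbb P(\xi\in B\mid Y=t)$ be the Gaussian measure of its section. Define
$$\psi_B=\Phi^{-1}\circ p_B,\qquad\psi_B^*(\tau)=\sup_{t\le\tau}\psi_B(t).$$
For $B\subseteq\Omega$ we have $\psi_B\le u_0$.

**Lemma 3 (one shift).** Let $E$ be a closed convex set and $z_0\le z\le r$. Put $K=K(z)\cap E$ and $B=\widehat K(r)\cap E$. Suppose that $\tau<t<t'$, that $\delta=(t'-t)/(t'-\tau)\le1/2$, and that $\psi_B^*(\tau)>-\infty$. Then
$$p_K(t')-p_K(t)\le\delta\,\phi\big(\psi_K(t')\wedge0\big)\big(\psi_K(t')-\psi_B^*(\tau)\big)_++R,$$
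where
$$R=\frac C\chi\Big[\delta\,\mathbb P(z<W<r,\ A\le1/q\mid Y=t')+(1+\delta r^2)\sqrt{Q(r)/Q(z)}\Big].$$

*Proof.* Define
$$K^-=K\cap\{m_z<-2C_0\delta\,\mathbf 1\{W<r\}\},$$
$$K^+=\Omega\cap E\cap\big\{m_z<C_0(1+\delta r^2)\sqrt{Q(r)/Q(z)}\big\}.$$
Integrating first over $U$ shows that $p_{K\setminus K^-}(t')+p_{K^+\setminus K}(t)\le R$. It remains to bound $p_{K^-}(t')-p_{K^+}(t)$. We may assume $p_{K^-}(t')>0$.

Take $t_0\le\tau$ with $p_B(t_0)>0$, and put $\delta_0=(t'-t)/(t'-t_0)\le\delta$. Lemma 2 gives $(1-\delta_0)K^-+\delta_0B\subseteq K^+$. Apply (F2) to the sections at $t'$, $t_0$ and $t$, and optimize over $t_0$. This gives
$$\psi_{K^+}(t)\ge\psi_{K^-}(t')-\delta\big(\psi_K(t')-\psi_B^*(\tau)\big)_+.$$
Finally, $\Phi$ has slope at most $\phi(\psi_K(t')\wedge0)$ on $(-\infty,\psi_K(t')]$. $\square$

**Lemma 4 (the barycenter bounds the slope).** Let $B\subseteq\Omega$ be convex, with $p=\gamma(B)>0$, and put $n_B=\mathbb E[g\mathbf 1_B]/I(p)$. Suppose that $\tau\ge0$, that $\psi_B^*(\tau)>-\infty$, and that
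$$\rho:=\langle v,n_B\rangle_++2\phi(\tau)/I(p)<1.$$
Then for every $t'>\tau$,
$$\psi_B(t')\le\psi_B^*(\tau)+(t'-\tau)\frac{\rho}{\sqrt{1-\rho^2}}.$$

*Proof.* Let $\sigma=(\psi_B(t')-\psi_B^*(\tau))/(t'-\tau)$, and assume $\sigma>0$. By (F2), $\psi_B$ is concave. Hence $\psi_B(\tau)$ is finite, and $\psi_B(t)-\sigma t$ is nondecreasing on $(-\infty,\tau]$.

Let $\tilde\psi$ equal $\psi_B$ up to $\tau$ and continue linearly with slope $\sigma$. The planar set $D=\{(t,y):y\le\tilde\psi(t)\}$ is mapped into itself by every translation in the cone $\{(t,y):t\ge0,\ y\le\sigma t\}$. This cone contains the disc with center $(1,0)$ and radius $\rho_0=\sigma/\sqrt{1+\sigma^2}$.

Thus $D-(s,0)$ contains the $\rho_0s$-neighbourhood of $D$. Apply (F3) and differentiate at $s=0$:
$$\int_Dt\,d\gamma\ge\rho_0I(\gamma(D)).$$
The subgraph of $\psi_B$ has measure $p$ and first moment $\mathbb E[Y\mathbf 1_B]$. It differs from $D$ only in $\{t>\tau\}$. Replacing $D$ by this subgraph therefore changes each side by at most $\phi(\tau)$. So $\rho_0I(p)\le\mathbb E[Y\mathbf 1_B]+2\phi(\tau)$, which gives $\rho_0\le\rho$. $\square$

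## 4. Proof of Theorem 1

### Step 1. Reductions

We have $L^{-3}\le\mathbb P(|U|>u_0)\le L^{-2}$ and $1/\chi\le L^{1/4}$. By (2), (F4) and the independence of $U$, the event $\Omega^c$ contributes $O(q)$ to the FDR.

Put $\eta=L^{-1/2}$ and $h=L^{-1/4}$. Define $z_k$ by $\bar\Phi(z_k)=qe^{-k\eta}$. The spacings $\Delta_k=z_k-z_{k-1}$ satisfy $\Delta_k\asymp\eta/z_k$. Write $K_k=K(z_k)$ and $\widehat K_k=\widehat K(z_k)$.

By monotone convergence, it suffices to bound the contribution of $\{T\le z_{\bar k}\}$ uniformly in $\bar k$. Define three indices:

- $k_*$ is the last $k\le\bar k$ with $\gamma(K_k)\ge3q$, or $0$ if there is none;
- $k_0$ is the first $k$ with $z_k\ge z_0+3h$;
- $k_1=k_*-\lceil4\eta^{-1}\log L\rceil$.

The event $\Omega\cap\{z_{k_*+1}<T\le z_{\bar k}\}$ has probability at most $3q$. If $k_1\le k_0$, then (3) finishes the proof. Otherwise (3) shows that the ranges $[z_0,z_{k_0}]$ and $[z_{k_1},z_{k_*+1}]$ contribute $O(qL^{1/4})$. It remains to treat $\Omega\cap\{z_{k_0}<T\le z_{k_1}\}$.

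### Step 2. The barycenters point in few directions

For $k\le k_*$, let $p_k=\gamma(\widehat K_k)\in[3q,1-L^{-3}]$ and $n_k=n_{\widehat K_k}$. By (F3), $|n_k|\le1$. We claim that the convex set
$$\mathcal E=\Big\{\max_{k\le k_*}|\langle n_k,g\rangle|\le z_0+h\Big\}$$
has $\gamma(\mathcal E^c)\le q$.

The sets $\widehat K_k$ are nested. So for $k<l$ with $\log(p_k/p_l)\le1$, (F3) gives
$$|n_k-n_l|\le\frac{2I(p_k-p_l)}{I(p_k)}\le L^4\sqrt{\log(p_k/p_l)}.$$
Since $\log p_k\in[-L,0]$, the finite set $\{n_k\}$ contains, for each $i\ge0$, a $2^{-i}/L$-net of size at most $4^iL^{12}$.

Link each point of net $i\ge1$ to a nearest point of net $i-1$. Suppose that $|\langle\cdot,g\rangle|$ is at most $z_0+h/2$ on net $0$, and at most $2^{1-i}L^{-1}(2\sqrt L+2i)$ on every link of level $i$. The link bounds sum to $O(L^{-1/2})\le h/2$, so $\mathcal E$ holds. These conditions fail with probability at most
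$$2L^{12}qe^{-z_0h/2}+\sum_{i\ge1}2\cdot4^iL^{12}\bar\Phi(2\sqrt L+2i)\le q.$$

We may therefore restrict to $\mathcal E$ at a cost $q$. For $k\le k_*$ we have $\gamma(\widehat K_k\cap\mathcal E)\ge2q$, while $\mathbb P(Y>z_0)=q$. Hence, for every direction $v$,
$$\psi^*_{\widehat K_k}(\tau)\ge\psi^*_{\widehat K_k\cap\mathcal E}(\tau)\ge-z_0\qquad(\tau\ge z_0).\tag{6}$$

### Step 3. Summation by parts

Fix $v$ and let $\mathbb P_k=\mathbb P(\,\cdot\mid Y\ge z_k)$. For a closed convex set $E$ and indices $l<l'$, summation by parts as in [2] gives
$$\begin{aligned}\mathbb E\Big[\frac{\mathbf 1\{Y\ge T\}}{\bar\Phi(T)};\ \Omega\cap E,\ z_l<T\le z_{l'}\Big]&\le e^\eta\sum_{l\le k<l'}\mathbb P_k\big(E\cap(K_k\setminus K_{k+1})\big)\\&\le e^\eta\Big(1+\sum_{l<k<l'}(\mathbb P_k-\mathbb P_{k-1})(K_k\cap E)\Big).\end{aligned}\tag{7}$$

Couple the laws of $Y$ under $\mathbb P_{k-1}$ and $\mathbb P_k$ by quantiles. By (F1), the coupled values $t,t'$ satisfy $t'\ge z_k$ and $0<t'-t\le\Delta_k$.

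For $k_0<k<k_1$ we apply Lemma 3 with $z=z_k$, $r=z_{k^+}$ and $\tau=\tau_k$, where
$$k^+=\min\{k+\lceil20\eta^{-1}\log z_k\rceil,\ k_*\},$$
$$\tau_k=z_0+2^ih\quad\text{when}\quad2^{i+1}h\le z_k-z_0<2^{i+2}h.$$
Call the latter set of indices *block $i$*. We have $r\le z_k+1$ and
$$\delta\le\delta_k:=\frac{2\Delta_k}{z_k-z_0}\le CL^{3/4}\frac{\Delta_k}{z_k}\le\frac{CL^{1/4}}{z_k^2}\le\frac12.\tag{8}$$
Averaged over the coupling, the remainder in Lemma 3 is at most
$$R_k(v)=CL^{1/4}\delta_k\,\mathbb P_k(z_k<W<z_k+1,\ A\le1/q)+CL^{1/2}\big(z_k^{-10}+e^{-\eta(k_*-k)/2}\big).$$

The second terms sum to $O(1)$. In the first terms, the indices with $z_k\le L$ have $\sum\delta_k\le C\log L$. For $z_k>L$ we use $\delta_k\le4\Delta_k/L$ and the identity $\int\mathbb P_k(B)\,d\mu=\mathbb E[S(z_k);B]$. By (1),
$$\sum_{z_k>L}\delta_k\,\mathbb E[S(z_k);\ z_k<W<z_k+1,\ A\le1/q]\le\frac CL\,\mathbb E[A;A\le1/q]\le C.$$
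Therefore
$$\int\sum_kR_k(v)\,d\mu(v)\le CL^{1/4}\log L.\tag{9}$$

Now set
$$a=\max_{k\le k_*}|\langle v,n_k\rangle|,\qquad z_v=\frac{z_0+h+L^{1/4}\sqrt{1-a^2}}a,$$
with $z_v=\infty$ if $a=0$. Let $k_v$ be the last index in $[k_0,k_1]$ with $z_k\le z_v$, or $k_0$ if there is none. These quantities are the same for $v$ and $-v$.

We use (7) on $(z_{k_0},z_{k_v}]$ with $E=\mathbb R^{n+1}$, and on $(z_{k_v},z_{k_1}]$ with $E=\mathcal E$. It remains to sum the first term of Lemma 3 over each range.

### Step 4. The range above $z_v$

Given $Y=t'\ge z_v$, some $\pm\langle n_l,g\rangle$ has mean $at'$ and variance at most $1-a^2$. Since $az_v\ge L^{1/4}$,
$$\mathbb P(\mathcal E\mid Y=t')\le\bar\Phi\big(L^{1/4}+a(t'-z_v)\big)\le\bar\Phi(L^{1/4}t'/z_v).$$
By (6) and (8), the sum over $k_v<k<k_1$ is at most
$$\sum_kz_0\delta_k\,\phi(L^{1/4}z_k/z_v)\le CL^{5/4}\int_{1/2}^\infty\phi(L^{1/4}x)\,\frac{dx}x\le C.\tag{10}$$

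### Step 5. The range below $z_v$

If $1-a^2<1/L$, then $z_v<z_0+3h$ and this range is empty. So assume $1-a^2\ge1/L$. Write $\psi_k^*=\psi^*_{\widehat K_k}$.

Since $I(p_k)\ge\phi(z_0)$ and $\tau_k-z_0\ge(z_k-z_0)/4$,
$$2\phi(\tau_k)/I(p_k)\le e_k:=2e^{-z_0(z_k-z_0)/4}.$$
Both $\max e_k$ and $\sum\Delta_ke_k$, taken over $k>k_0$, are $O(e^{-cL^{1/4}})$. Lemma 4 applied to $\widehat K_k\supseteq K_k$ therefore gives
$$\psi_{K_k}(t')\le\psi_k^*(\tau_k)+(t'-\tau_k)\Big(\frac{\langle v,n_k\rangle_+}{\sqrt{1-a^2}}+CL^{3/2}e_k\Big).$$
As $\delta(t'-\tau_k)\le\Delta_k$, the first term of Lemma 3 is at most
$$\phi(0)\Delta_k\frac{\langle v,n_k\rangle_+}{\sqrt{1-a^2}}+CL^{3/2}\Delta_ke_k+\delta_k\big(\psi_k^*(\tau_k)-\psi_{k^+}^*(\tau_k)\big).\tag{11}$$

The middle terms of (11) sum to $O(1)$.

For the last terms, fix a block $i$, on which $\tau_k=\tau$ is constant. The sequence $(\psi_l^*(\tau))_{l\le k_*}$ is nonincreasing, and lies in $[-z_0,u_0]$ by (6). Each of its increments is counted at most $C(\log L+i)/\eta$ times, and $\delta_k\le C\eta/(z_02^ih)$. The total over all blocks is at most
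$$C\sum_{i\ge0}\frac{\log L+i}{2^ih}\le CL^{1/4}\log L.$$

The first terms vanish if $a=0$. Otherwise
$$\begin{aligned}\sum_{k_0<k<k_v}\Delta_k\frac{|\langle v,n_k\rangle|}{\sqrt{1-a^2}}&\le\frac{a(z_v-z_0)}{\sqrt{1-a^2}}\\&=z_0\sqrt{\frac{1-a}{1+a}}+\frac h{\sqrt{1-a^2}}+L^{1/4}\ \le\ z_0+2L^{1/4}.\end{aligned}$$
When $b=2$, the measure $\mu$ is symmetric and $\langle v,n_k\rangle_++\langle-v,n_k\rangle_+=|\langle v,n_k\rangle|$. In both cases, the $\mu$-average of the summed first terms is at most $\phi(0)(z_0+2L^{1/4})/b$.

Combining (2), (7), (9), (10) and (11),
$$\mathrm{FDR}\le qe^\eta\,\frac{\phi(0)z_0}b+CqL^{1/4}\log L.$$
Since $\phi(0)z_0\le\sqrt{L/\pi}$ and $\eta=L^{-1/2}$, Theorem 1 follows. $\square$

## 5. Proof of Theorem 2

We use Lei's idea [7] of giving nulls and signals opposite loadings on one factor. We add independent noise to the signals, so that no procedure can identify them.

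Let $M=1/q$ for the first assertion, and $M=\Lambda$ for the assertion about CBH. Fix $\eta>0$, a grid $0=a_0<\dots<a_m=\sqrt{2\log M}$, and a small $r>0$.

Independently give each coordinate type $k\in\{1,\dots,m\}$ with probability $e^{-a_k^2/(4r^2)}$, and type $0$ otherwise. With independent standard normals $\zeta,\epsilon_1,\epsilon_2,\dots$, set
$$X_j=\begin{cases}r\zeta+\sqrt{1-r^2}\,\epsilon_j&\text{for type }0,\\ a_k/(2r)+(a_k-\zeta+\epsilon_j)/\sqrt2&\text{for type }k\ge1.\end{cases}$$
Given the types, this is a model in $\mathcal G_0$ whose true nulls are the coordinates of type $0$. It suffices to bound the FDR averaged over the types.

Given $\zeta$, the coordinates are i.i.d. Type $k$ has sub-density $\ell_k\phi$, where, as $r\downarrow0$,
$$\ell_0(x)=(1+o(1))\exp\Big\{\frac{\zeta^2}2-\frac{(\zeta-rx)^2}{2(1-r^2)}\Big\},$$
$$\ell_k(x)=\sqrt2\exp\Big\{\frac{a_k(a_k-\zeta)}{\sqrt2\,r}+\frac{(a_k-\zeta)^2}2-\frac{(x-y_k)^2}2\Big\},\qquad y_k=\frac{a_k}r+\sqrt2(a_k-\zeta).$$
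Fix $\zeta\in(a_{k-1},a_k)$. Let $t$ be the smaller solution of $\ell_k(t)=(1+\eta)bM$. Then $y_k-t\asymp r^{-1/2}$.

**The procedure makes many rejections.** For small $r$, the function $\ell_k$ increases on $[t,t+2]$. So the population tail $\bar N(s)=\mathbb P(x_j\ge s\mid\zeta)$ satisfies
$$\bar N\ge(1+\eta/2)MQ\quad\text{on }[t,t+1].$$
As $n\to\infty$, the functions $N$ and $H$ converge uniformly on $[0,\infty)$ to their population versions. If $M=1/q$, then $\mathrm{BH}_q$ eventually makes at least $nQ(t)$ rejections.

If $M=\Lambda$, then for every $w\in[t+1/t,\infty]$,
$$\int_t^w(\bar N-\Lambda Q)\ge\frac{\eta\Lambda}2\int_t^{t+1/t}Q-\Lambda G(t+1)>0.$$
Hence eventually $T\le W<t+1/t$, and CBH also makes at least $nQ(t)$ rejections.

**Few observations lie outside $\mathcal W=[-2t,\ t+r^{3/4}]$.** Their conditional probability is $o(Q(t))$. Below $-2t$, this holds because every $\ell_l\le e^{O(1/r)}$. Above $t+r^{3/4}$, it follows from $tr^{3/4}\to\infty$ and three bounds:

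- for $l<k$, the function $\ell_l$ is uniformly bounded;
- $\ell_k(x)\le\ell_k(t)e^{O(r^{-1/2})(x-t)}$;
- for $l>k$, we have $\ell_l=o(1)$ up to $(a_k+a_l)/(2r)$, and $\ell_l\le e^{O(1/r)}$ beyond.

**Inside $\mathcal W$, no observation is safe.** On $\mathcal W$, the function $\ell_0$ is bounded away from zero and $\sum_{l\ge1}\ell_l\le(1+\eta)bM+o(1)$. The latter sum is $o(1)$ unless $|rx-a_k|\le r^{1/4}$.

Thus, given $X$, $\zeta$ and the procedure's randomness, each coordinate in $\mathcal W$ is null with probability
$$\frac{\ell_0}{\sum_{l\ge0}\ell_l}\ge\frac{e^{a_k\zeta-a_k^2/2}}{e^{a_k\zeta-a_k^2/2}+(1+\eta)bM}-o(1).$$
All but a fraction $o(1)$ of the rejections lie in $\mathcal W$. So the same lower bound holds for $\liminf_n\mathbb E[\mathrm{FDP}\mid\zeta]$.

Apply Fatou's lemma as $n\to\infty$ and then $r\downarrow0$. Then let $\eta$ and the mesh of the grid tend to zero. We obtain
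$$\sup_{\mathcal G_0}\mathrm{FDR}\ge\int_0^{a_m}\frac{\phi(0)\,d\zeta}{e^{\zeta^2/2}+bM}\ge\frac{\phi(0)}{bM}\int_0^{a_m}\big(1-e^{(\zeta^2-a_m^2)/2}\big)d\zeta\ge\frac{\phi(0)}{bM}\Big(a_m-\frac2{a_m}\Big).$$
For $M=1/q$ this is the first assertion. For $M=\Lambda\sim1/q$ it matches the upper bound of Theorem 1. $\square$

## 6. Proof of the lower bound in Theorem 3

Su's adversary [9] chooses the signals after seeing the nulls. We imitate it with a fixed Gaussian vector. A background of signals brings the BH curve almost to its boundary at $\asymp L$ places. Small groups of signals, negatively correlated with the nulls, then select the place just below the largest null.

We may assume $\varepsilon\le1/2$. Put
$$z=10\sqrt{L/\varepsilon},\quad\beta=\tfrac12\sqrt{\varepsilon L},\quad d=40/\beta,\quad J=\lfloor\varepsilon L/6400\rfloor,\quad\kappa=q^{1/4}.$$
For $0\le j<J$, let $\mathcal I_j=[z+jd,z+(j+1)d]$, with midpoint $s_j$. Then $dz=800/\varepsilon$ and $Q(z+Jd)\ge q^{1/7}Q(z)$.

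### The background

Let $F(s)=\sin^2(\beta s/2)/(\beta s/2)^2$. This is the Fourier transform of a probability measure on $[-\beta,\beta]$. For $a\in[0,1]^J$ define
$$P_a(s)=\kappa\Big(-1+2\sum_ja_jF(s-s_j)\Big).$$
The terms $F(s-s_j)$ with $|s-s_j|\ge d/2$ sum to at most $1/40$. So $|P_a|\le1.05\kappa$, and Bernstein's inequality for band-limited functions gives $|P_a'|\le1.05\beta\kappa$.

Let $\Theta\sim N(0,\varepsilon)$, and obtain $Z\sim N(0,1)$ by adding independent $N(0,1-\varepsilon)$ noise. Put $\bar P_a(s)=\mathbb E[P_a(Z)\mid Z\ge s]$.

For $s\ge z/2$ we have $\mathbb E[Z-s\mid Z\ge s]\le2/z$, so $|\bar P_a(s)-P_a(s)|\le0.06\kappa$. For $s<z/2$ we have $\mathbb P(Z>z\mid Z\ge s)=o(1)$. Hence
$$\begin{aligned}\bar P_a&\le-\kappa/2&&\text{on }[0,z],\text{ and on }\mathcal I_j\text{ if }a_j=0,\\ \bar P_a(s_j)&\ge\kappa/2&&\text{if }a_j=1.\end{aligned}\tag{12}$$

We have $\mathbb E[e^{iu\Theta/\varepsilon}\mid Z=s]=e^{ius-u^2(1-\varepsilon)/(2\varepsilon)}$. Therefore $P_a(s)=\mathbb E[\tilde P_a(\Theta)\mid Z=s]$ for a real function $\tilde P_a$, affine in $a$, with
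$$|\tilde P_a|\le e^{\beta^2/(2\varepsilon)}\kappa(1+2J)=q^{1/8}(1+2J)\le1.$$
So
$$\nu_a(d\theta)=\frac bq\big(1+\tilde P_a(\theta)\big)\mathbf 1\{\theta>\varepsilon z/2\}\,\mathbb P(\Theta\in d\theta)$$
is a nonnegative measure of mass at most $4q^{-1}\bar\Phi(5\sqrt L)\le q^{10}$.

Let $B_a(s)$ be the $\nu_a$-integral of the probability that an $N(\theta,1-\varepsilon)$ variable has score at least $s$. Then
$$qB_a(s)/Q(s)\le1+\bar P_a(s)+q^{10}\qquad(s\ge0),\tag{13}$$
$$qB_a(s)/Q(s)\ge1+\bar P_a(s)-q^{10}\qquad(s\ge z).\tag{14}$$
Indeed, without the truncation, the upper tails contribute exactly $1+\bar P_a(s)$. The truncation lowers this, by at most $2\bar\Phi(5\sqrt L)$ when $s\ge z$. The lower tails, present when $b=2$, add at most $q^{10}$.

### The model

Let $m=\lfloor1/(4Q(z))\rfloor$, $w=1/(2m)$ and $D=4m$. Then $w\le3Q(z)$. Let $\zeta_1,\dots,\zeta_m$ be independent standard normals. Coordinates receive i.i.d. types with the following masses.

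- **Null blocks.** For each $i\le m$, mass $w$ has $X=\zeta_i$.
- **Selectors.** For each $i\le m$ and $0\le l\le2J$, mass $\delta D^l$ has $X=2z+ld-\zeta_i$. We choose $\delta>0$ so small that both their total mass $w'$ and $\delta D^{2J+3}$ are at most $w$.
- **Background.** Mass $\nu_a(d\theta)$ consists of independent $N(\theta,1-\varepsilon)$ variables.
- **Filler.** The remaining mass $f_a\le1/2$ consists of independent $N(0,1)$ nulls.

Given the types, the model lies in $\mathcal G_\varepsilon$. Define the continuous functions
$$h_j(a)=\max_{s\in\mathcal I_j}\big\{B_a(s)+f_aQ(s)+w+w'-Q(s)/q\big\}.$$
On these intervals, $qw/Q(s)\le3q^{6/7}=o(\kappa)$. By (12)–(14), $h_j(a)<0$ when $a_j=0$, and $h_j(a)>w$ when $a_j=1$. The Poincaré–Miranda theorem, the intermediate value theorem on a cube, yields $a$ with
$$h_j(a)=\delta D^{2j+3}\qquad\text{for all }j.$$

### The threshold follows the largest null

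For $i\le m$ and $3\le k<J$, let $E_{ik}$ be the event that:

- $\zeta_i$ lies in the interior of $\mathcal I_k$;
- all other $\zeta_{i'}$ have scores below $z$;
- for every $s\ge0$, at most $8mQ(s)$ of those other scores are at least $s$.

These events are disjoint. The union bound and the Simes inequality for independent $p$-values give
$$\mathbb P(E_{ik})\ge\big(1-\tfrac14-\tfrac18\big)\mathbb P(\zeta_i\in\mathcal I_k).$$

Condition on a point of $E_{ik}$. As $n\to\infty$, $N$ converges uniformly to a population tail $\bar N$. On $[0,z]$,
$$q\bar N/Q\le1-\kappa/2+O(q)<1.$$
For $s\in\mathcal I_j$ with $j<k$,
$$\bar N(s)=B_a(s)+f_aQ(s)+w+w'-\ell(s),$$
where $\ell(s)$ is the mass of selectors below $s$.

All selector statistics are positive on $E_{ik}$. Selector $(i',l)$ is below $s$ exactly when $ld<(s-z)+(\zeta_{i'}-z)$. Hence
$$\delta D^{j+k}\le\ell(s)\le2m\delta D^{j+k+1}=\tfrac12\delta D^{j+k+2}.$$
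Comparing with $h_j(a)$, we see that $\bar N-Q/q$ is bounded above by a negative number on $\mathcal I_j$ for $j\le k-4$. It is positive somewhere on $\mathcal I_{k-1}$.

For large $n$, the BH threshold therefore lies in $(z+(k-3)d,\ z+kd]$. Null block $i$ is rejected, and the total number of rejections is at most $nQ(z+(k-3)d)/q$. By Fatou's lemma, the FDR averaged over the types has lower limit at least
$$\sum_{k=3}^{J-1}\frac m2\,\mathbb P(\zeta_1\in\mathcal I_k)\,\frac{qw}{Q(z+(k-3)d)}.$$
Since $mw=1/2$ and $dz=800/\varepsilon$, each term is at least a positive constant, depending only on $\varepsilon$, times $q$. There are $J-3\asymp\varepsilon L$ terms. Some realization of the types has FDR at least the average, which proves the theorem. $\square$
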